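\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\conbod}{\mathcal{K}^n}
\newcommand{\conv}{\operatorname{conv}}

\title[Weighted Minkowski's Theorem via Partial Dilations]{Weighted Minkowski's Existence Theorem \\ via Partial Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kryvonos and Langharst extended Minkowski's existence theorem to a class $\Lambda^n$ of measures with continuous density. If $\mu\in\Lambda^n$ is even, then every finite, even Borel measure $\nu$ on the sphere that is not concentrated on a hemisphere satisfies
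$$d\nu(u)=\mu(K)^{\frac{\beta}{n}-1}dS^\mu_K(u)$$
for some symmetric convex body $K$. Here $S^\mu_K$ is the weighted surface area measure, and $\beta$ is any exponent for which the growth conditions defining $\Lambda^n$ hold. We give a short proof that uses neither Wulff shapes nor any form of Aleksandrov's variational formula. Dilating a piece of the boundary of an extremal body gives an inequality between two measures, and dilating the whole body shows that they have the same mass. The argument also yields the $L^q$ version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}
Let $\conbod_0$ be the family of compact, convex subsets of $\R^n$ that have the origin as an interior point. We write $B_2^n$ for the Euclidean unit ball and $\s^{n-1}$ for its boundary, and we call a set $A$ symmetric if $A=-A$. A nonempty compact set $A$, convex or not, has the \textit{support function}
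$$h_A(u)=\max_{y\in A}\langle y,u\rangle,$$
which does not change when $A$ is replaced by its convex hull $\conv A$. The \textit{Minkowski functional} of $K\in\conbod_0$ is $\|x\|_K=\inf\{s>0:x\in sK\}$.

Let $\partial'K$ consist of the points $y\in\partial K$ at which $K$ has exactly one outer unit normal $n_K(y)$. This is a Borel set, the Gauss map $n_K:\partial'K\to\s^{n-1}$ is continuous, and $\partial'K$ has full measure in $\partial K$ for the Hausdorff measure $\mathcal H^{n-1}$, which is finite on $\partial K$ (see \cite[Chapters 2 and 4]{Sh}). If $\mu$ is a measure on $\R^n$ with continuous density $\phi\geq0$, the \textit{weighted surface area measure} of $K$ is
$$S^\mu_K(E)=\int_{n_K^{-1}(E)}\phi(y)\,d\mathcal H^{n-1}(y),\qquad E\subset\s^{n-1}\text{ Borel}.$$
For $\phi=1$ it is the usual surface area measure $S_K$, and Minkowski's existence theorem \cite[Section 8.2]{Sh} describes the measures that arise in this way. The weighted problem, for even data, is the following.

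\begin{question}
\label{q:main}
Suppose that $\mu$ is even, and that $\nu$ is a finite, even Borel measure on $\s^{n-1}$ not concentrated on any hemisphere. Is $\nu$ a multiple of $S^\mu_K$ for some symmetric $K\in\conbod_0$?
\end{question}

Livshyts \cite{Liv} treated homogeneous measures under a concavity assumption, and Huang, Xi and Zhao \cite{HXZ} treated the Gaussian measure. Kryvonos and Langharst \cite{KL} introduced the class $\Lambda^n$ of measures $\mu$ with continuous density for which some $\beta>0$ satisfies
\begin{equation}
\label{eq:growth}
\lim_{r\to\infty}\frac{\mu(rB_2^n)^{\frac\beta n}}{r}=0
\qquad\text{and}\qquad
\lim_{r\to0}\frac{\mu(rB_2^n)^{\frac\beta n}}{r}=\infty .
\end{equation}
Their main theorem \cite[Theorem 1.2]{KL} answers Question~\ref{q:main} in this class.

\begin{theorem}[Kryvonos and Langharst]
\label{t:main}
Let $\mu\in\Lambda^n$ have an even density, and let $\beta>0$ satisfy \eqref{eq:growth}. For every finite, even Borel measure $\nu$ on $\s^{n-1}$ that is not concentrated on any hemisphere, there is a symmetric $K\in\conbod_0$ with $\mu(K)>0$ and
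$$d\nu(u)=\mu(K)^{\frac\beta n-1}\,dS^\mu_K(u).$$
\end{theorem}

The proof in \cite{KL} follows Aleksandrov's method \cite{Al}, in the form used in \cite{HLYZ10}. A functional is maximised, and the maximiser is perturbed through the Wulff shapes $[h]=\{x:\langle x,u\rangle\leq h(u)\text{ for all }u\in\s^{n-1}\}$. A maximiser is easy to find. The difficulty lies in the variational formula
\begin{equation}
\label{eq:aleks}
\lim_{t\to0}\frac{\mu([h_K+tf])-\mu(K)}{t}=\int_{\s^{n-1}}f\,dS^\mu_K,\qquad f\in C(\s^{n-1}).
\end{equation}
It is derived in \cite[Lemmas 2.6 and 2.7]{KL} from a lemma of Huang, Lutwak, Yang and Zhang \cite[Lemma 4.3]{HLYZ16}, which differentiates the radial function of a family of Wulff shapes almost everywhere and bounds the difference quotients uniformly. Schneider \cite{Sh24}, working with pseudo-cones, gave a proof of that lemma which avoids polarity. For symmetric bodies, Hosle, Kolesnikov and Livshyts \cite{HKL} obtained \eqref{eq:aleks} with Nazarov's coordinates. Langharst, Liu and Tang \cite{LLT} prove further existence theorems from formulas of the type \eqref{eq:aleks}. They also report a geometric proof of \eqref{eq:aleks} by Schneider, which we have not seen.

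The purpose of this note is to show that Theorem~\ref{t:main} can be proved without \eqref{eq:aleks}. We compare the maximiser $K$ only with its dilates and with the \textit{partial dilations}
$$K_r=\conv(K\cup rA),\qquad r>1,\quad A\subset\partial'K\text{ compact}.$$
The support function of a Wulff shape is not explicit, whereas that of $K_r$ is $\max\{h_K,rh_A\}$. We never compute $\mu(K_r)$ or its derivative. It is enough to observe that $K_r$ contains the segments from $y$ to $ry$ for $y\in A$. This gives $\mu(K)^{\frac\beta n-1}S^\mu_K\leq\nu$, and the dilates of $K$ show that the inequality cannot be strict on any set.

Several ingredients are borrowed. The functional and the compactness argument in Step 1 below are those of \cite{KL}. Lemma~\ref{l:cone} is the classical formula for polar coordinates with respect to a convex body (compare \cite[Lemma 2.9]{HLYZ16}), and we include its proof. Convex hulls have been used as variations before: with continuous perturbations of the radial function in \cite{HLYZ16}, in Semenov's partial rescaling of polytopes for the Gauss image problem \cite{Se}, and in Plakhov's nose stretching for Newton's problem \cite{Pl}. What we have not found elsewhere is the use of a compact set of regular boundary points, together with a comparison of total masses, as a substitute for \eqref{eq:aleks}.

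Section~\ref{s:proof} contains the complete proof of Theorem~\ref{t:main}. The Appendix lists the changes needed in the $L^q$ setting.

\section{Partial Dilations and Minkowski's Existence Theorem}
\label{s:proof}
Apart from basic facts about convex functions and Borel measures, we use two textbook theorems. The first is Blaschke's selection theorem \cite[Section 1.8]{Sh}: a bounded sequence of nonempty compact, convex sets has a subsequence that converges in the Hausdorff metric to such a set. The second is the coarea formula \cite[Section 3.4.3]{EG}: for Lipschitz $g:\R^n\to\R$ and Borel $f\geq0$,
\begin{equation}
\label{eq:coarea}
\int_{\R^n}f|\nabla g|\,dx=\int_{\R}\int_{\{g=s\}}f\,d\mathcal H^{n-1}\,ds.
\end{equation}

\begin{lemma}[Polar Coordinates]
\label{l:cone}
Let $\mu$ have continuous density $\phi$, let $K\in\conbod_0$, and let $A\subset\partial K$ be a Borel set. Then the function
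$$m_A(r)=\mu\big(\{sy: y\in A,\ 0<s\leq r\}\big)$$
is differentiable at $r=1$, with derivative
$$\sigma(A):=\int_Ah_K(n_K(y))\,\phi(y)\,d\mathcal H^{n-1}(y).$$
\end{lemma}
\begin{proof}
The function $g=\|\cdot\|_K$ is convex, Lipschitz and $1$-homogeneous, so $\nabla g$ exists and is nonzero almost everywhere. Let $y\in\partial'K$ and $s>0$. A subgradient $v$ of $g$ at $sy$ is an outer normal of $sK$ at $sy$, and $\langle v,y\rangle=1$ by homogeneity. Hence $n_K(y)/h_K(n_K(y))$ is the only subgradient there, and it equals $\nabla g(sy)$. Apply \eqref{eq:coarea} to $\phi/|\nabla g|$, restricted to the set defining $m_A(r)$. Since $\{g=s\}=s\,\partial K$, we get
$$m_A(r)=\int_0^rs^{n-1}\int_Ah_K(n_K(y))\,\phi(sy)\,d\mathcal H^{n-1}(y)\,ds.$$
The inner integral is continuous in $s$, and the claim follows.
\end{proof}

Note that $\sigma$ is a finite Borel measure on $\partial K$ and that, by the definition of $S^\mu_K$,
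\begin{equation}
\label{eq:push}
\sigma\big(n_K^{-1}(E)\big)=\int_Eh_K\,dS^\mu_K\qquad\text{for every Borel set }E\subset\s^{n-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For a nonempty, symmetric, compact, convex set $L$, put
$$\Psi(L)=\frac n\beta\,\mu(L)^{\frac\beta n}-\int_{\s^{n-1}}h_L\,d\nu .$$

\smallskip
\noindent\textit{Step 1: $\Psi$ has a maximiser.}
The hypothesis on $\nu$ gives
$$b:=\min_{\theta\in\s^{n-1}}\int_{\s^{n-1}}|\langle\theta,u\rangle|\,d\nu(u)>0.$$
If $R\theta$, with $\theta\in\s^{n-1}$, is a point of $L$ of largest norm $R$, then $L\subset RB_2^n$ and $h_L\geq R|\langle\theta,\cdot\rangle|$. Therefore
$$\Psi(L)\leq\frac n\beta\,\mu(RB_2^n)^{\frac\beta n}-bR,$$
which is negative for large $R$ by the first limit in \eqref{eq:growth}. By the second limit, $\Psi(rB_2^n)>0$ for small $r$. So a maximising sequence $L_j$ is bounded, and we may assume that it converges to a symmetric, compact, convex set $K$. Then $h_{L_j}\to h_K$ uniformly. Also $\limsup_j\mu(L_j)\leq\mu(K)$, because $L_j\subset K+\epsilon B_2^n$ for large $j$ and $\mu(K+\epsilon B_2^n)\downarrow\mu(K)$ as $\epsilon\downarrow0$. Thus $\Psi(K)=\sup\Psi>0$. In particular $\mu(K)>0$, so $K$ has interior points, and $K\in\conbod_0$ by symmetry. Set $c=\mu(K)^{\frac\beta n-1}$.

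\smallskip
\noindent\textit{Step 2: Dilating all of $K$.}
The function
$$r\mapsto\Psi(rK)=\frac n\beta\,m_{\partial K}(r)^{\frac\beta n}-r\int_{\s^{n-1}}h_K\,d\nu$$
has a maximum at $r=1$. By Lemma~\ref{l:cone} and \eqref{eq:push},
\begin{equation}
\label{eq:total}
c\int_{\s^{n-1}}h_K\,dS^\mu_K=\int_{\s^{n-1}}h_K\,d\nu .
\end{equation}

\smallskip
\noindent\textit{Step 3: Dilating a part of $\partial K$.}
We claim that every symmetric Borel set $E\subset\s^{n-1}$ satisfies
\begin{equation}
\label{eq:part}
c\int_Eh_K\,dS^\mu_K\leq\int_Eh_K\,d\nu .
\end{equation}
Let $A\subset n_K^{-1}(E)$ be nonempty, compact and symmetric, and let $K_r=\conv(K\cup rA)$ for $r>1$. This symmetric convex body contains $K$ and the set $\{sy:y\in A,\ 1<s\leq r\}$, which is disjoint from $K$. Hence $\mu(K_r)\geq\mu(K)+m_A(r)-m_A(1)$, and the inequality $\Psi(K_r)\leq\Psi(K)$ gives
\begin{equation}
\label{eq:compare}
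\frac n\beta\cdot\frac{\big(\mu(K)+m_A(r)-m_A(1)\big)^{\frac\beta n}-\mu(K)^{\frac\beta n}}{r-1}
\leq\int_{\s^{n-1}}\frac{h_{K_r}-h_K}{r-1}\,d\nu .
\end{equation}
As $r\downarrow1$, the left side tends to $c\,\sigma(A)$ by Lemma~\ref{l:cone}.

On the right side, $h_{K_r}=\max\{h_K,rh_A\}$ and $h_A\leq h_K$, so the integrand lies between $0$ and $h_K$. If $h_A(u)=h_K(u)$, then $u$ is an outer normal of $K$ at some point $y$ of the compact set $A$. The normal at $y$ is unique, so $u=n_K(y)\in E$. For $u\notin E$ we thus have $h_A(u)<h_K(u)$, and the integrand vanishes at $u$ once $r$ is close to $1$. By dominated convergence, the integral over $\s^{n-1}\setminus E$ tends to $0$, and \eqref{eq:compare} yields
$$c\,\sigma(A)\leq\int_Eh_K\,d\nu .$$
The finite Borel measure $\sigma$ is inner regular, and a compact subset $A$ of the symmetric set $n_K^{-1}(E)$ can be enlarged to $A\cup(-A)$. Taking the supremum over $A$ and using \eqref{eq:push} proves \eqref{eq:part}.

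\smallskip
\noindent\textit{Step 4: Conclusion.}
Consider the signed measure $d\tau=h_K\,d\nu-c\,h_K\,dS^\mu_K$. For a symmetric Borel set $E$, both $\tau(E)$ and $\tau(\s^{n-1}\setminus E)$ are nonnegative by \eqref{eq:part}, and their sum is $0$ by \eqref{eq:total}. So $\tau(E)=0$. Since $\nu$ and $\phi$ are even and $K$ is symmetric, $\tau$ is even. Therefore every Borel set $F$ satisfies
$$2\tau(F)=\tau(F\cup(-F))+\tau(F\cap(-F))=0.$$
As $h_K>0$, we conclude that $\nu=c\,S^\mu_K$.
\end{proof}

\begin{remark}
\label{r:origin}
The proof uses only that $\phi$ is locally integrable on $\R^n$ and continuous on $\R^n\setminus\{0\}$. It therefore also applies to densities such as $|x|^{\alpha-n}$ with $0<\alpha<n$.
\end{remark}

\begin{remark}
The same steps prove Minkowski's classical theorem, without evenness. Let $n\geq2$, $\phi=1$ and $\beta=1/2$, and let $\nu$ be finite, not concentrated on any hemisphere, and such that $\int u\,d\nu(u)=0$. Then $\Psi$ is translation invariant, and we maximise it over all nonempty compact, convex sets. In Step 1 we may assume $0\in L$. Then $h_L\geq R\max\{\langle\theta,\cdot\rangle,0\}$, so $\int h_L\,d\nu\geq bR/2$. After translating the maximiser into $\conbod_0$, Steps 2--4 apply to arbitrary Borel sets $E$ and compact sets $A$. They give $\nu=cS_K$, which is the surface area measure of $c^{1/(n-1)}K$.
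\end{remark}

\section{Appendix: The Weighted $L^q$ Minkowski Problem}
For $K\in\conbod_0$, put $dS^\mu_{K,q}=h_K^{1-q}\,dS^\mu_K$. When $q\geq1$, condition \eqref{eq:growth} implies condition \eqref{eq:growth_q} below, so the next statement contains \cite[Theorem 6.5]{KL}. The proof in \cite{KL} requires an $L^q$ version of \eqref{eq:aleks}; here Lemma~\ref{l:cone} is again enough.

\begin{theorem}
\label{t:q}
Let $q>0$ and $\beta>0$. Let $\mu$ have an even, locally integrable density that is continuous on $\R^n\setminus\{0\}$, and assume that
\begin{equation}
\label{eq:growth_q}
\lim_{r\to\infty}\frac{\mu(rB_2^n)^{\frac\beta n}}{r^q}=0
\qquad\text{and}\qquad
\lim_{r\to0}\frac{\mu(rB_2^n)^{\frac\beta n}}{r^q}=\infty .
\end{equation}
For every $\nu$ as in Theorem~\ref{t:main}, there is a symmetric $K\in\conbod_0$ with $\mu(K)>0$ and
$$d\nu(u)=\frac1q\,\mu(K)^{\frac\beta n-1}\,dS^\mu_{K,q}(u).$$
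\end{theorem}
\begin{proof}
In view of Remark~\ref{r:origin}, we may repeat the proof of Theorem~\ref{t:main} with $h_L^q$ in place of $h_L$ in the definition of $\Psi$. In Step 1, take $b=\min_\theta\int|\langle\theta,u\rangle|^q\,d\nu(u)>0$, replace $bR$ by $bR^q$, and use \eqref{eq:growth_q}. In Step 3 we have $0\leq h_{K_r}^q-h_K^q\leq(r^q-1)h_K^q$, and the difference still vanishes at each $u\notin E$ for $r$ close to $1$. Steps 2 and 3 thus give
$$c\int_Eh_K\,dS^\mu_K\leq q\int_Eh_K^q\,d\nu$$
for all symmetric Borel sets $E$, with equality for $E=\s^{n-1}$. By Step 4, $c\,h_K\,dS^\mu_K=q\,h_K^q\,d\nu$.
\end{proof}

\end{document}
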